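# The Complete Algebra of Nonlocal Charges in the Supersymmetric Two Boson Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine to all orders the algebra of the conserved charges of the supersymmetric two boson hierarchy. The supertraces of the half-integer powers of the Lax operator are evaluated in closed form, and their brackets contain nonlinear terms of unbounded degree. A single redefinition makes this algebra linear for all the Hamiltonian structures at once, which proves a conjecture of Brunelli and Das in a stronger form. We show that these charges belong to a classical Yangian of $gl(1|1)$, and that this Yangian exhausts the conserved charges in a natural class of iterated integrals. The all-order algebra of the fermionic charges of the supersymmetric KdV equation follows by reduction.

## 1. Introduction

Integrable models [1] and their supersymmetric extensions [2,3] have a large literature. Among the latter, the supersymmetric two boson (sTB) hierarchy [4] is of particular interest. It has several Hamiltonian structures, contains the supersymmetric KdV (sKdV) equation as a reduction, and is closely related to the $N=2$, $a=4$ KdV hierarchy [5].

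These models possess fermionic nonlocal charges, first found for sKdV in [6]. Dargis and Mathieu [7] obtained them from a root of the Lax operator and proposed a linear algebra, discarding boundary terms. They also generated two such sequences recursively for the $N=2$ equations. Brunelli and Das [8] constructed the sTB charges $F_{n+1/2}$, computed brackets among the first three, and found that boundary terms produce cubic polynomials in the local charges $Q_n$. They conjectured that the whole algebra becomes cubic after a redefinition. They also asked whether the charges obey a recursion and whether there is an underlying Yangian (see also [9,10]).

Madsen and Miramontes [11] later found the algebra of the nonlocal *flows* for a large class of hierarchies. This does not fix the nonlinear terms in the brackets of the charges. For sKdV, Andrea, Restuccia and Sotomayor found generating functions for fermionic [12] and bosonic [13] nonlocal charges. They computed all brackets with the lowest charge, and one further bracket [13]. To our knowledge, the full algebra has not been obtained for either system.

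In this paper we obtain it. The square root of the Lax operator involves integration constants, and we fix those left open in [8] in sec. 3. Let $h=\sum_{n\ge1}Q_n\lambda^{-n}/n$ and define

$$
\sum_{n\ge1}\hat h_n\lambda^{-n}=2\tanh\frac h2,\qquad
\sum_{n\ge0}\hat F_{n+1/2}\,\lambda^{-n-1}=\frac1{\cosh(h/2)}\sum_{n\ge0}F_{n+1/2}\,\lambda^{-n-1}\tag{1}
$$

with $\hat h_0=0$. We show that the $\hat h_n$ are central and that, for the $k$-th Hamiltonian structure and all $k\ge1$, $m,n\ge0$,

$$
\begin{aligned}
\{\hat F_{m+1/2},\hat F_{n+1/2}\}_k&=(-1)^{k-1}(2mn+m+n)\,\hat h_{m+n+k-1}\\
\{Q,\hat F_{n+1/2}\}_k&=(-1)^{k-1}\hat h_{n+k}\\
\{Q,Q\}_k&=2(-1)^k\,\hat h_{k+1}
\end{aligned}\tag{2}
$$

where $Q$ is the supersymmetry charge. We also find the recursion and the Yangian, and prove that there are no further charges of the same type.

The paper has the following plan. In sec. 2 we express the local charges through a $2\times2$ transition matrix, and in sec. 3 we do the same for the nonlocal ones. Their algebra is derived in sec. 4 and their completeness in sec. 5. The sKdV reduction is treated in sec. 6, and sec. 7 contains our conclusions.

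## 2. Local Charges for the Supersymmetric Two Boson Hierarchy

With $\Phi_i=\psi_i+\theta J_i$ and $D=\partial_\theta+\theta\partial$, the Lax operator and the sTB equation are

$$
L=D^2-(D\Phi_0)+D^{-1}\Phi_1\tag{3}
$$

$$
\partial_t\Phi_0=-\Phi_0''+\big(D(D\Phi_0)^2\big)+2\Phi_1',\qquad
\partial_t\Phi_1=\Phi_1''+2\big((D\Phi_0)\Phi_1\big)'\tag{4}
$$

The fields $\psi_0,J_0,\psi_1,J_1$ have canonical dimensions $\frac12,1,\frac32,2$. They are Schwartz functions with values in a Grassmann algebra with as many generators as needed. Acting on a function, $\partial^{-1}$ means $\frac12(\int_{-\infty}^x-\int_x^\infty)$, as in [8]. We write $f_\pm$ for the limits at $x=\pm\infty$, and put $[f]=f_+-f_-$ and $\bar f=\frac12(f_++f_-)$. Thus $\partial^{-1}f'=f-\bar f$.

The gradient $\nabla G=(A_0,A_1,\xi_0,\xi_1)$ of an even functional is defined by

$$
\delta G=\int dx\,(\delta J_0A_0+\delta J_1A_1+\delta\psi_0\,\xi_0+\delta\psi_1\,\xi_1)\tag{5}
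$$

The first two structures, eqs. (12) and (14) of [8], turn a gradient into a variation. The first, $P_1$, gives

$$
\delta J_0=A_1',\qquad\delta J_1=A_0',\qquad\delta\psi_0=-\xi_1,\qquad\delta\psi_1=-\xi_0\tag{6}
$$

and the second, $P_2$, gives, with $\zeta=\partial^{-1}\xi_0$,

$$
\begin{aligned}
\delta J_0&=(2A_0+J_0A_1-A_1')'+(\psi_0'-2\psi_1)\zeta+\psi_1\xi_1\\
\delta J_1&=A_0''+J_0A_0'+2J_1A_1'+J_1'A_1-\psi_0'\zeta'-(\psi_1\zeta)'+2\psi_1\xi_1'+\psi_1'\xi_1\\
\delta\psi_0&=\partial^{-1}\big((\psi_0'-2\psi_1)A_0+\psi_1A_1'+(J_0'-2J_1)\zeta+J_1\xi_1\big)+\psi_0'A_1-2\zeta'+\xi_1'-J_0\xi_1\\
\delta\psi_1&=-\psi_1A_0+2\psi_1A_1'+\psi_1'A_1-\zeta''-J_0\zeta'-J_1\zeta
\end{aligned}\tag{7}
$$

The higher structures are

$$
P_k=P_1\mathcal R^{k-1},\qquad\mathcal R=P_1^{-1}P_2\tag{8}
$$

The bracket $\{G,H\}_k$ is (5) evaluated on the variation $P_k\nabla H$. For odd functionals we use odd constants, with $\{\epsilon F,\tilde\epsilon\tilde F\}=-\epsilon\tilde\epsilon\{F,\tilde F\}$. In all our gradients $\xi_0,A_0',A_1',\xi_1'$ are Schwartz functions. The operator $\mathcal R$ preserves this property, so all the brackets converge.

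Let us represent a superfield $f+\theta\varphi$ by the column $(f,\varphi)^T$. Super pseudo-differential operators then become $2\times2$ matrix ones, with $D=E_{12}+E_{21}\partial$ in terms of the matrix units. Reading off the $\theta$ component of the coefficient of $D^{-1}$, we have $\mathrm{sTr}A=-\int\mathrm{res}\,\mathrm{str}A$ for even $A$ and $\mathrm{sTr}A=\int\mathrm{res}\,\mathrm{tr}A$ for odd $A$. Here res is the coefficient of $\partial^{-1}$. The Lax operator becomes

$$
L=\partial-J_0-\chi E_{21}-\mathbf b\,\partial^{-1}\mathbf c,\qquad
\chi=\psi_0'-\psi_1,\quad\mathbf b=(-1,0)^T,\quad\mathbf c=(J_1,-\psi_1)\tag{9}
$$

All series below are formal Laurent series in $1/\lambda$, and the subscript $n$ on a series denotes its coefficient of $\lambda^{-n}$. Put $\nu=\lambda+J_0$. The equations

$$
\rho'+(\nu-\rho)\rho+\sigma\chi=J_1,\qquad\sigma'+(\nu-\rho)\sigma=-\psi_1\tag{10}
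$$

determine recursively a row $\mathbf r=(\rho,\sigma)=O(1/\lambda)$ with local coefficients. We define the transition matrix $T$ by

$$
w'=Vw,\qquad V=\chi E_{21}+\mathbf{br}=\begin{pmatrix}-\rho&-\sigma\\\chi&0\end{pmatrix},\qquad w_-=1,\qquad T(\lambda)=w_+\tag{11}
$$

Since $E_{21}^2=0$, each coefficient of $T$ is a finite sum of iterated integrals.

Eq. (10) reads $\mathbf r'+\mathbf r(\nu+V)=\mathbf c$. Hence $\tilde w=w\exp\int_{-\infty}^xJ_0$ obeys $(\lambda+\partial)(\mathbf r\tilde w)=\mathbf c\tilde w$. The operator $W$ with symbol $\tilde w$ therefore satisfies $LW=W\partial$. As a super operator it has order zero and an invertible leading coefficient.

To evaluate supertraces, let $\tau$ be str or tr, according as the product on which it acts is even or odd. For $A=a\partial^i$ even, $B=b\partial^j$ and $m=i+j+1\ge0$, we have

$$
\mathrm{res}\,\tau(AB-BA)=\binom im\,\partial\sum_{l=0}^{m-1}(-1)^l\,\tau\big(a^{(l)}b^{(m-1-l)}\big)
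$$

If $a'$ and $b'$ are Schwartz functions, only $m=1$ gives a boundary term. Thus $\int\mathrm{res}\,\tau(AB-BA)=[\mathrm{res}_\lambda\tau(\dot AB)]$ in terms of symbols, where the dot is $\partial/\partial\lambda$. Take $A=W$ and $B=KW^{-1}$, where $K(\partial)$ has constant coefficients and $\tau K=0$. Then

$$
\int dx\,\mathrm{res}\,\tau(WKW^{-1})=\mathrm{res}_\lambda\,\tau(T^{-1}\dot TK)\tag{12}
$$

In particular, $K=\lambda^n$ gives

$$
Q_n=\mathrm{sTr}L^n=nh_n,\qquad h=\log\mathrm{Ber}\,T=-\int dx\,\rho\tag{13}
$$

## 3. Nonlocal Charges for the Supersymmetric Two Boson Hierarchy

We factorize the transition matrix as

$$
T=s\,g\Gamma g,\qquad g=\mathrm{diag}(e^{h/2},1),\qquad\Gamma=(1-uE_{21})(1-vE_{12})\tag{14}
$$

where $s$ is an even scalar. The odd series are $u=-e^{h/2}T_{21}/T_{11}$ and $v=-e^{h/2}T_{12}/T_{11}$. With $\beta=\mathrm{Ber}\,w$, eq. (11) gives $(\beta w_{21}/w_{11})'=\beta\chi$ and $(w_{12}/w_{11})'=-\sigma/\beta$. Hence

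$$
u=-\int dx\,\chi\,e^{-\partial^{-1}\rho},\qquad v=\int dx\,\sigma\,e^{\partial^{-1}\rho}\tag{15}
$$

These are the sTB analogues of the sKdV generating function of [12]. With $\omega=\partial^{-1}J_1$, the first coefficients are

$$
u_0=-v_1=\int\psi_1,\qquad u_1=-\int(\psi_0J_1+\omega\psi_1),\qquad v_2=\int(J_0-\omega)\psi_1\tag{16}
$$

The supersymmetry charge is therefore $Q=-\int(\psi_1J_0+\psi_0J_1)=u_1-v_2$.

Now let $\Lambda=D+\sum_{j\ge0}a_jD^{-j}$ be an odd square root of $L$. Since $W^{-1}\Lambda W$ commutes with $\partial$, it has constant coefficients and equals $\Lambda_-$. So $\Lambda_+=T\Lambda_-T^{-1}$, and $\Lambda_\pm^2=\lambda$ forces

$$
\Lambda_\pm=\begin{pmatrix}\kappa_\pm&\alpha_\pm\\\lambda/\alpha_\pm&-\kappa_\pm\end{pmatrix}\tag{17}
$$

Here $\kappa=\sum a_{2j}\lambda^{-j}$ and $\alpha=1+\sum a_{2j-1}\lambda^{-j}$, taken at $\theta=0$. Conversely, any constants $\kappa_-$ and $\alpha_-$ of this form give a square root $W\Lambda_-W^{-1}$.

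Conjugating a matrix of the form (17) by $1-vE_{12}$ or by $1-uE_{21}$ only shifts $\kappa$, by $-\lambda v/\alpha$ or by $\alpha u$ respectively. Therefore $\alpha_+=e^h\alpha_-$. We choose $\alpha_+\alpha_-=1$, and then

$$
\alpha_\pm=e^{\pm h/2},\qquad[\kappa]=u-\lambda v\tag{18}
$$

The charges $F_{n+1/2}=\mathrm{sTr}\,\Lambda^{2n+1}$ follow from (12) with $K=\lambda^n\Lambda_-$. In $\mathrm{tr}(T^{-1}\dot T\Lambda_-)$ the factor $s$ drops out, and the two factors $g$ contribute $\frac12\dot h\kappa_\pm$. The factor $\Gamma$ contributes $-\dot u-\lambda\dot v$, because $g\Lambda_-g^{-1}$ has off-diagonal entries $1$ and $\lambda$. Thus

$$
\sum_{n\ge0}F_{n+1/2}\,\lambda^{-n-1}=-\dot u-\lambda\dot v+\dot h\,\bar\kappa\tag{19}
$$

The series $\bar\kappa$ holds the remaining integration constants. Eq. (24) of [8] fixes only the constants in $a_0,\dots,a_3$. It agrees with $\alpha_+\alpha_-=1$ and requires $\bar\kappa=O(\lambda^{-2})$. We take $\bar\kappa=\frac12\tanh(h/2)\,(u+\lambda v)$, which has this order by (16). Then the right side of (19) is $-\cosh(h/2)\,(\partial_\lambda\hat u+\lambda\partial_\lambda\hat v)$, where

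$$
\hat u=\frac u{\cosh(h/2)},\qquad\hat v=\frac v{\cosh(h/2)}
$$

Comparing with (1), we obtain

$$
\hat F_{n+1/2}=n\,\hat u_n+(n+1)\,\hat v_{n+1},\qquad Q=\hat u_1-\hat v_2\tag{20}
$$

With $\mathcal P=J_0J_1+\psi_0'\psi_1$, the first three charges are

$$
\begin{aligned}
F_{1/2}&=-\int\psi_1,\qquad F_{3/2}=\int\big(\psi_1(2J_0-3\omega)-\psi_0J_1\big)\\
F_{5/2}&=\int\Big(\psi_1\big(3J_0'-3J_0^2+3J_0\omega-J_1-\tfrac12\omega^2+5\partial^{-1}\mathcal P\big)+2\psi_0\big(J_1'+\omega J_1+\mathcal P\big)\Big)
\end{aligned}\tag{21}
$$

These are exactly the component forms of eq. (29) of [8].

## 4. Algebra of the Charges

We follow the squared eigenfunction method [1], keeping all boundary terms. The auxiliary problem is of the $sl(2|1)$ type familiar from the $N=2$ KdV equation [14]. Let $\mathbf q=\mathbf b/\lambda+\cdots$ be the local series solving $\mathbf q'=(\nu-\rho+V)\mathbf q-\mathbf b$, and set

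$$
U=\begin{pmatrix}\nu&0&-1\\\chi&\nu&0\\J_1&-\psi_1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}1\\\mathbf r\end{pmatrix}w,\qquad Z=w^{-1}(1-\mathbf{qr},\ \mathbf q)\tag{22}
$$

The indices 1 and 3 are even and the index 2 is odd. By (10) and (11), $Y'=(U-\nu)Y$, $Z'=-Z(U-\nu)$ and $ZY=1$. Integrating $(Z\delta Y)'$ gives $T^{-1}\delta T=\int Z(\delta U-\delta J_0)Y$.

Let $G$ be an even function of $T(\lambda)$, and define $C_\pm$ by

$$
\delta G=\mathrm{str}(C_-T^{-1}\delta T)=\mathrm{str}(C_+\delta T\,T^{-1})
$$

The matrix $M=YC_-Z$ has the constant supertrace $\mathrm{str}\,C=\mathrm{str}\,C_\pm$, and

$$
\nabla G=(-M_{33},\ M_{13},\ M_{12}',\ M_{12}-M_{23}),\qquad
M_\pm=\begin{pmatrix}C_\pm&C_\pm\mathbf b/\lambda\\0&0\end{pmatrix}\tag{23}
$$

It satisfies $M'=UM-MU$, that is,

$$
\begin{aligned}
M_{12}'&=\psi_1M_{13}-M_{32},&M_{21}'&=\chi(M_{11}-M_{22})-J_1M_{23}\\
M_{13}'&=\nu M_{13}+M_{11}-M_{33},&M_{31}'&=J_1(M_{11}-M_{33})-\psi_1M_{21}+\chi M_{32}-\nu M_{31}\\
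M_{23}'&=\nu M_{23}+\chi M_{13}+M_{21},&M_{32}'&=J_1M_{12}-\psi_1(M_{22}-M_{33})-\nu M_{32}\\
M_{22}'&=\chi M_{12}-\psi_1M_{23},&M_{33}'&=J_1M_{13}-\psi_1M_{23}+M_{31}
\end{aligned}\tag{24}
$$

Let $\tilde G$ be a function of $T(\mu)$, and mark its data with a tilde. Since $A_0$ vanishes at infinity, (6) gives

$$
\{G,\tilde G\}_1=\int(A_1\tilde A_0'-A_0'\tilde A_1+\xi_0\tilde\xi_1+\xi_1\tilde\xi_0)
$$

By the equations for $M_{33}'$ and $M_{12}'$, the integrand equals $(M\tilde M-\tilde MM)_{33}+(M_{12}\tilde M_{12})'$. Also $U(\lambda)-U(\mu)=(\lambda-\mu)(1-E_{33})$, so that $(\mathrm{str}M\tilde M)'=(\mu-\lambda)(M\tilde M-\tilde MM)_{33}$. The bracket is therefore a pure boundary term,

$$
\{G,\tilde G\}_1=\frac{[\mathrm{str}\,C\tilde C]}{\mu-\lambda}+[C_{12}\tilde C_{12}]\tag{25}
$$

For $G=h$ we have $C_\pm=1$, so the $Q_n$ commute with every coefficient of $T$. Since they generate the hierarchy [4], all these coefficients are conserved. Varying the definitions of $u$ and $v$ under left and right multiplication of $T$ gives

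$$
G=\epsilon u:\ \ C_\pm=-\epsilon e^{\pm h/2}E_{12}\mp\tfrac12\epsilon u,\qquad\quad
G=\epsilon v:\ \ C_\pm=\epsilon e^{\mp h/2}E_{21}\pm\tfrac12\epsilon v\tag{26}
$$

Substituting in (25), we find

$$
\begin{aligned}
\{u(\lambda),v(\mu)\}_1&=\frac{2\sinh\frac12\big(h(\lambda)-h(\mu)\big)}{\mu-\lambda}\\
\{u(\lambda),u(\mu)\}_1&=-2\sinh\tfrac12\big(h(\lambda)+h(\mu)\big)\\
\{v(\lambda),v(\mu)\}_1&=0
\end{aligned}\tag{27}
$$

The last term in (25) is all that separates it from a Yangian bracket, and it can be removed. Since $T=1-u_0E_{21}+O(1/\lambda)$, we put $\mathcal T=\gamma T\gamma$ with $\gamma=1+\frac12u_0E_{21}$. Then

$$
\mathcal T=1+\frac1\lambda\begin{pmatrix}N+Q_1&-v_1\\-u_1&N\end{pmatrix}+\cdots,\qquad N=-\int(\psi_0\psi_1+\psi_1\partial^{-1}\psi_1)
$$

Take $G=\mathrm{str}\,K\mathcal T$, with $K$ a constant even supermatrix. Varying $T$ gives $C_-=\gamma K\mathcal T\gamma^{-1}$ and $C_+=\gamma^{-1}\mathcal TK\gamma$. Varying $\gamma$ adds $\bar C_{12}\delta u_0$, which shifts $\xi_1$ by $-\bar C_{12}$. This shift and the corresponding one for $\tilde G$ add

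$$
-[C_{12}]\,\bar{\tilde C}_{12}-\bar C_{12}\,[\tilde C_{12}]=-[C_{12}\tilde C_{12}]
$$

to the bracket. We are left with

$$
\{\mathrm{str}\,K\mathcal T(\lambda),\,\mathrm{str}\,\tilde K\mathcal T(\mu)\}_1=
\frac{\mathrm{str}\big(\mathcal T(\lambda)K\mathcal T(\mu)\tilde K-K\mathcal T(\lambda)\tilde K\mathcal T(\mu)\big)}{\mu-\lambda}\tag{28}
$$

This is the Sklyanin bracket with the rational $r$-matrix, which defines the classical limit of the Yangian of $gl(1|1)$ [15]. (The quantum algebra is known to occur in the graded nonlinear Schrödinger equation [16].) It was objected in [8] that a Yangian should start from a non-Abelian Lie algebra, whereas the $Q_n$ commute. We now see that the Lie algebra is the $gl(1|1)$ spanned by $N,Q_1,u_1,v_1$, while the $Q_n$ come from the central Berezinian.

Let us turn to the higher structures. The operator $P_2+\lambda P_1$ is (7) with $J_0$ replaced by $\nu$. On the gradient (23) we have $\zeta=M_{12}-\bar C_{12}$. We first keep only $\zeta=M_{12}$, and (24) gives

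$$
\begin{aligned}
\delta J_0&=-(\mathrm{str}M)'=0\\
\delta J_1&=J_1(M_{13}'-\nu M_{13})-\psi_1(M_{23}'-\nu M_{23})-M_{31}'-\nu M_{31}-\chi M_{12}'=0\\
\delta\psi_1&=\psi_1(M_{33}+M_{13}'-\nu M_{13})-J_1M_{12}+M_{32}'+\nu M_{32}=\psi_1\,\mathrm{str}\,C
\end{aligned}
$$

In $\delta\psi_0$, the terms outside $\partial^{-1}$ add up to $f=M_{32}-\nu M_{12}-M_{21}$. The expression under $\partial^{-1}$ is $-f'+(2\psi_1-\psi_0')\,\mathrm{str}\,C$. Hence

$$
\delta\psi_0=-\lambda\bar C_{12}-\bar C_{21}+(2\partial^{-1}\psi_1-\psi_0)\,\mathrm{str}\,C
$$

An odd constant $\eta$ added to $\zeta$ contributes

$$
(\delta J_0,\delta J_1,\delta\psi_0,\delta\psi_1)=(\psi_0'-2\psi_1,\ -\psi_1',\ J_0-2\omega,\ -J_1)\,\eta
$$

which by (16) is $P_1\nabla\big(\eta(u_1+v_2)\big)$. Altogether,

$$
(P_2+\lambda P_1)\nabla G=P_1\nabla\Big((\mathrm{str}\,C)\,N+(\lambda\bar C_{12}+\bar C_{21})\,v_1-\bar C_{12}\,(u_1+v_2)\Big)\tag{29}
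$$

where the entries of $C_\pm$ are held fixed on the right. This expresses every second bracket of the coefficients of $T$ through first brackets.

For $G=h$ the right side of (29) vanishes. For $G=\epsilon u$ or $\epsilon v$ it is, by (26), $\cosh(h/2)$ times a polynomial in $\lambda$. So let $X$ be any one of the three series

$$
\nabla h,\qquad\frac{\nabla(\epsilon u)}{\cosh(h/2)},\qquad\frac{\nabla(\epsilon v)}{\cosh(h/2)}
$$

Then $P_2X_n=-P_1X_{n+1}$ for $n\ge1$. By (23) and (26), the entries $A_0,A_1$ of $X_{n+1}$ have $\bar A_0=\bar A_1=0$. Hence $P_1^{-1}P_1X_{n+1}=X_{n+1}$, and

$$
\mathcal RX_n=-X_{n+1},\qquad n\ge1\tag{30}
$$

This is the recursion sought in [8]. It acts on two fermionic sequences separately, and (20) mixes them with weights that depend on $n$.

It follows from (30) that $\{G,h_n\}_k=(-1)^{k-1}\{G,h_{n+k-1}\}_1=0$ for every function $G$ of $T$. The gradients of $\epsilon\hat u_n$ and $\epsilon\hat v_n$ differ from the corresponding $X_n$ by combinations of the $\nabla h_j$ with $x$-independent coefficients, and these drop out of the brackets. Thus $\{G,\hat u_n\}_k=(-1)^{k-1}\{G,\hat u_{n+k-1}\}_1$ for $n\ge1$, and likewise for $\hat v_n$.

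Next divide (27) by $\cosh\frac12h(\lambda)\cosh\frac12h(\mu)$. With $\hat h=2\tanh(h/2)$, the two nonzero right sides become $\big(\hat h(\lambda)-\hat h(\mu)\big)/(\mu-\lambda)$ and $-\hat h(\lambda)-\hat h(\mu)$. Comparing coefficients, we conclude that for all $k,m,n\ge1$

$$
\{\hat u_m,\hat v_n\}_k=(-1)^{k-1}\hat h_{m+n+k-2},\qquad\{\hat u_m,\hat u_n\}_k=\{\hat v_m,\hat v_n\}_k=0\tag{31}
$$

**Together with (20), this proves (2).** The Jacobi identity for (31) holds because its right sides are central. For $k=1$ the linearization is a classical counterpart of the Gauss decomposition of the super Yangian [17]. The normalization by $\cosh(h/2)$ makes it work for all $k$ at once.

The brackets of the original charges are recovered by multiplying back by $\cosh(h/2)$. For example,

$$
\sum_{n\ge0}\{Q,F_{n+1/2}\}_1\,\lambda^{-n-1}=2\sinh\frac h2\tag{32}
$$

For even $n$ this bracket contains $Q_1^{n+1}/\big(2^n(n+1)!\big)$, so the original algebra is not cubic.

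At low orders only $F_{5/2}=\hat F_{5/2}+\frac18Q_1^2F_{1/2}$ is redefined, and $\hat h_3=h_3-\frac1{12}h_1^3$, $\hat h_4=h_4-\frac14h_1^2h_2$. Eq. (2) then reproduces eqs. (33)–(36) and (40)–(43) of [8], except for three cubic coefficients:

$$
\begin{aligned}
\{F_{3/2},F_{5/2}\}_1&=\tfrac73Q_3-\tfrac{11}{24}Q_1^3\\
\{F_{5/2},F_{5/2}\}_1&=3Q_4-\tfrac54Q_1^2Q_2\\
\{F_{1/2},F_{5/2}\}_2&=-\tfrac23Q_3+\tfrac16Q_1^3
\end{aligned}\tag{33}
$$

The values printed there are $\frac7{24}$, $-\frac58$ and $-\frac1{12}$. Ours can be checked directly from (21), with the fermions set to zero after differentiation. At $J_0=0$ the first and third brackets are $\int(\frac{11}2\omega^2J_1-7J_1^2)$ and $2\int(J_1^2-\omega^2J_1)$, where $\int\omega^2J_1=-Q_1^3/12$ and $\int J_1^2=-Q_3/3$. In the second, the terms linear in $J_0$ and cubic in $J_1$ give $-10[\omega^2\partial^{-1}\mathcal P]=-\frac54Q_1^2Q_2$.

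## 5. Completeness of the Charges

Let $\mathcal I$ be the span of the constants and the iterated integrals

$$
\int_{x_1>\dots>x_r}m_1(x_1)\cdots m_r(x_r)\tag{34}
$$

where the $m_j$ are monomials in the component fields and their derivatives, of canonical dimension greater than one. This condition excludes only the monomials $1$, $\psi_0$ and $J_0$. The space $\mathcal I$ is closed under products and contains all the charges above. Its part of any given canonical dimension is finite dimensional. We shall prove the following.

*The elements of $\mathcal I$ conserved by (4) are exactly the polynomials in the coefficients of $\mathcal T$, and these coefficients satisfy no relations other than graded commutativity. The conserved charges in $\mathcal I$ therefore form precisely the classical Yangian (28).*

Give $\Phi_0$ weight 1 and $\Phi_1$ weight 2. The flow (4) is then

$$
\partial_t\Phi_0=-\Phi_0'',\qquad\partial_t\Phi_1=\Phi_1''\tag{35}
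$$

plus terms that raise the weight. So the lowest weight part of a conserved charge is conserved by (35). We first show that any element of $\mathcal I$ conserved by (35) is a polynomial in

$$
\int J_1,\qquad\int\psi_1,\qquad\int a\,b^{(n)}\qquad\big(a\in\{J_0,\psi_0\},\ b\in\{J_1,\psi_1\},\ n\ge0\big)\tag{36}
$$

A factor $m_j$ that is a derivative of $J_0$ or $\psi_0$ can be integrated out, so we assume that there is none. The flow (35) preserves the degree in each field, so we may take a homogeneous component and polarize it, using odd constants for the fermions. This gives a conserved multilinear functional of real functions $f_1,\dots,f_d$, which evolve by $\partial_tf_i=e_if_i''$ with $e_i=\pm1$. It has the form $I=\sum_\pi I_\pi(p_\pi)$, where

$$
I_\pi(p)=\int_{x_1>\dots>x_r}p(y_1,\dots,y_d)\prod_{j=1}^r\prod_{i\in B_j}f_i(x_j)
$$

Here $\pi=(B_1,\dots,B_r)$ is an ordered partition of $\{1,\dots,d\}$, $p$ is a polynomial, and $y_i$ differentiates $f_i$. No block consists of a single index with $e_i=-1$. The time derivative multiplies $p$ by $\Omega=\sum e_iy_i^2$.

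Write $y_B=\sum_{i\in B}y_i$, and let $\Sigma_\pi$ be the subspace where all the $y_{B_j}$ vanish. We use two facts. First, integration over $x_j$ gives

$$
I_\pi(y_{B_j}p)=I_{\pi_{j-1}}(p)-I_{\pi_j}(p)\tag{37}
$$

where $\pi_j$ merges $B_j$ with $B_{j+1}$, and $I_{\pi_0}=I_{\pi_r}=0$. Second, if a sum over partitions with at most $r$ blocks vanishes identically, then $p_\pi=0$ on $\Sigma_\pi$ for every $\pi$ with $r$ blocks. To see this, support the functions of different blocks of $\pi$ in disjoint intervals, ordered as in $\pi$. Only $\pi$ contributes, and its integral extends over $\mathbb R^r$. That integral is invariant under separate translations of the blocks, so it vanishes for all compactly supported $f_i$. A Fourier transform gives the claim.

Let $r$ be the largest number of blocks in $I$. By (37), we can discard the $r$-block terms whose polynomial vanishes on $\Sigma_\pi$. For the others, conservation and the second fact force $\Omega=0$ on $\Sigma_\pi$. A nondegenerate quadratic form in three or more variables has no linear factor. Hence each block is a single index with $e_i=1$, or a pair with opposite signs.

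For such a partition $\Omega=\sum_jy_{B_j}\ell_j$, with $\ell_j=\sum_{i\in B_j}e_iy_i$. By (37),

$$
I_\pi(\Omega p)=\sum_{j=1}^{r-1}I_{\pi_j}\big((\ell_{j+1}-\ell_j)p\big)
$$

So $\partial_tI$ involves at most $r-1$ blocks. Fix a partition $\varpi$ obtained by one such merger. On $\Sigma_\varpi$ we have $\ell_{j+1}-\ell_j=\Omega/y_{B_{j+1}}$ whenever $\pi_j=\varpi$. Moreover $\Omega$ does not vanish identically there, since the merged block has at least three indices, or two of the same sign. Applying the second fact to $\partial_tI$ and dividing by $\Omega$ gives

$$
p_\varpi+\sum_{(\pi,j):\,\pi_j=\varpi}\frac{p_\pi}{y_{B_{j+1}}}=0\qquad\text{on }\Sigma_\varpi\tag{38}
$$

Two denominators are proportional only when the partitions differ by exchanging $B_j$ and $B_{j+1}$, and they are then opposite. Taking residues, we see that $p_\pi$ restricted to $\Sigma_\pi$ does not depend on the order of the blocks.

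The sum of $I_\pi(p)$ over all orders of the blocks is an integral over $\mathbb R^r$. It is a combination of products of $\int f_i$ with $e_i=1$ and $\int f_if_j^{(n)}$ with $e_i=-e_j$, and it is conserved. Subtracting these sums from $I$ and using (37) lowers $r$. Induction on $r$, followed by undoing the polarization, proves the assertion (36).

We now compare with the charges in $T$. Let $\mathcal G=(\lambda+\partial)^{-1}$. Up to terms of weight four or more, (10), (11) and (15) give

$$
\begin{aligned}
\lambda h&\simeq\int(-J_1+J_0\,\mathcal GJ_1+\psi_0'\,\mathcal G\psi_1),&\lambda v&\simeq\int(-\psi_1+J_0\,\mathcal G\psi_1)\\
u&\simeq\int(\psi_1-\psi_0\,\mathcal GJ_1),&T_{22}&\simeq1-\int\psi_0\,\mathcal G\psi_1
\end{aligned}\tag{39}
$$

The lowest weight parts of $h_n,u_n,v_n,(T_{22})_n$, with $n\ge1$, thus form a basis of the span of (36). Given a conserved element of $\mathcal I$ of fixed dimension, we can subtract a polynomial in these charges of the same dimension so as to raise its lowest weight. By finite dimensionality the process ends at zero.

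Finally, the functionals (36) are linearly independent and additive on fields with disjoint supports. Suppose a polynomial of degree $r$ in them vanished. Its $r$-fold difference over $r$ disjointly supported configurations would then show that its top degree part is zero. So they are algebraically independent, and by (39) so are $h_n,u_n,v_n,(T_{22})_n$. The coefficients of $\mathcal T$ generate the same algebra and match these charges in number at each dimension and parity. They too are therefore free generators, which completes the proof.

## 6. Reduction to the Supersymmetric KdV Equation

The sKdV system lives on $\Phi_0=0$, which is the fixed set of the involution $\iota:(\Phi_0,\Phi_1)\mapsto(-\Phi_0,\Phi_1-\Phi_0')$. Its second structure $\{\,,\}_V$ is the super Virasoro bracket, which we normalize as

$$
\begin{aligned}
\delta J_1&=\tfrac12A_1'''+2J_1A_1'+J_1'A_1+\tfrac32\psi_1\xi_1'+\tfrac12\psi_1'\xi_1\\
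\delta\psi_1&=\tfrac32\psi_1A_1'+\psi_1'A_1-\tfrac12(\xi_1''+J_1\xi_1)
\end{aligned}\tag{40}
$$

At $\Phi_0=0$, an $\iota$-invariant functional has $A_0=\frac12A_1'$ and $\xi_0=\frac12\xi_1'$, so that $\zeta=\frac12(\xi_1-\bar\xi_1)$. Then (7) reduces to (40) plus the variation $(\psi_1,\frac12\psi_1',\omega,\frac12J_1)\,\bar\xi_1$. Pairing with a second invariant gradient, we get

$$
\{G,\tilde G\}_2=\{G,\tilde G\}_V+\tfrac12Q_1\,\bar\xi_1\,\bar{\tilde\xi}_1\tag{41}
$$

We also need the action of $\iota$ on $T$. Suppose the even row $(a,b,c)$ solves $Z'=-Z(U-\nu)$. Then the column $(c,-b,-a-\nu c)^T$ solves $Y'=(U-\nu)Y$ with the transformed fields and $-\lambda$ in place of $\lambda$. Every Laurent series solution of this equation is a combination of the columns in (22). Indeed, its third entry minus $\mathbf r$ times the first two obeys an equation $f'=(\pm\lambda+O(1))f$, which forces $f=0$. Comparing the limits at $\pm\infty$, with $S=T(\lambda)^{-1}$, we find

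$$
T(-\lambda)\circ\iota=\begin{pmatrix}S_{11}&-S_{21}/\lambda\\\lambda S_{12}&S_{22}\end{pmatrix}\tag{42}
$$

Hence $h(-\lambda)\circ\iota=-h(\lambda)$ and $u(-\lambda)\circ\iota=-\lambda v(\lambda)$.

On $\Phi_0=0$, therefore, $h$ is odd in $\lambda$, and $\hat u_n$ is the restriction of the invariant functional $\frac12\big(\hat u_n-(-1)^n\hat v_{n+1}\big)$. By (23) and (26), its $\bar\xi_1$ vanishes unless $n=0$. For $h_n$ it always vanishes, so the $h_n$ remain central. Eqs. (31) and (41), with $\hat u_0=-\hat v_1$, now give for all $m,n\ge0$

$$
\{\hat u_m,\hat u_n\}_V=\tfrac12(-1)^m\,\hat h_{m+n+1}\tag{43}
$$

or, equivalently,

$$
\{u(\lambda),u(\mu)\}_V=\frac{\lambda\mu}{\lambda+\mu}\,\sinh\tfrac12\big(h(\lambda)+h(\mu)\big)\tag{44}
$$

In the notation of [8], $(J_{1/2},J_{3/2},J_{5/2})=-(u_0,2u_1,6u_2)$, $H_n=-h_n$, and the bracket is $2\{\,,\}_V$. Expanding (44) reproduces all six relations in eq. (47) of that paper, including $\{J_{5/2},J_{5/2}\}=-36H_5-\frac9{80}H_1^5$. Eq. (43) shows that the linear algebra proposed in [7] holds exactly once the charges are redefined.

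## 7. Conclusion

We have found the algebra of the local, nonlocal and supersymmetry charges of the sTB hierarchy to all orders and for every Hamiltonian structure (8). Guided by the nonlinear sigma model [18], the authors of [8] conjectured that a redefinition brings the right sides to the form $a\hat Q_n+b\sum_{p+q+l=n}\hat Q_p\hat Q_q\hat Q_l$. With $\hat Q_n=n\hat h_n$, eq. (2) establishes this with $b=0$. The cubic terms found there are the first terms of a hyperbolic function, and they can be removed entirely.

The charges obey the recursion (30). They lie in a classical Yangian of $gl(1|1)$, which we have shown to be the whole algebra of conserved charges in $\mathcal I$. The class $\mathcal I$ omits iterated integrals with an undifferentiated $J_0$ or $\psi_0$ as a complete factor, such as the conserved quantity $\int J_0$, and we have not classified those. It also remains to be seen whether the simultaneous linearization survives quantization.
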